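# A Time-Optimal Ternary Decomposition of the Toffoli Gate on a Line of Three Transmons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entangling operations dominate the duration of circuits on fixed-frequency transmons, and a third energy level can shorten them. On a line of three transmons, qutrit decompositions of the Toffoli gate have so far used four, or at best three, consecutive two-transmon operations, each lasting at least one CNOT time τ. Here we determine the true minimum. One pulse, acting on both bonds at once with a qutrit in the middle, gives an exact order-preserving Toffoli gate in time √2 τ, with a total interaction strength equal to that of 2√2 CNOTs. We prove that both values are optimal for all nearest-neighbor interactions of the same norm, all local dimensions, and all local controls and ancillas. With cross-resonance drives as the only entangling resource, we obtain an exact gate in 1.87τ. A variant lasting 2.83τ cancels quasi-static charge noise on the third level to all orders. All results are analytical.

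## I. Introduction

The depth of a near-term quantum circuit is limited by the time its entangling gates take. Transmons have controllable levels above the qubit subspace, and temporary use of these levels can reduce that time considerably [1–4]. The gain is usually measured by counting two-transmon gates. A gate count, however, misses what can be achieved with partial gates or by driving several couplings together.

The Toffoli gate, or CCNOT, is the standard test case. On a line, the usual order-preserving qubit circuit uses eight CNOTs. Galda *et al.* [1] realized a ternary decomposition with four cross-resonance (CR) operations, and stabilized it against charge noise by adding two CNOT times of delay. The three-gate qutrit circuit of Ralph, Resch and Gilchrist [2] (see [3] for a review) was later implemented with phase cancellation by Iiyama *et al.* [4]. Its three gates all involve the middle transmon, so it lasts at least 3τ. For a qubit chain with Ising coupling, numerical optimal control has reached 3.8τ [5]. Simultaneous CR drives have produced a parity gate [6] and an *i*Toffoli gate [7], the latter with parameters corresponding to 1.58τ. The *i*Toffoli gate differs from CCNOT by a controlled phase between the two uncoupled ends of the line.

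In this work we show that the shortest exact CCNOT on a line lasts √2 τ, and that its least total interaction cost is 2√2 CNOTs. Our construction combines two known ingredients. One is the storage of a logical state in the third level [2]. The other is the rotation generated by two anticommuting bond terms, which underlies the mediated gate of Yung, Leung and Bose [8]. Earlier analytical time optimization on three-site chains treated qubits with Ising couplings [9]. Our matching lower bound places no restriction on the dimension or on the form of the couplings.

Section II defines the model and gives the optimal decomposition, followed by one that needs only CR drives. Section III proves optimality and then treats charge noise. Section IV concludes.

## II. Toffoli Decomposition and Required Gates

The transmons $c_1,c_2,t$ lie on a line in this order. At time $u\in[0,T]$ the Hamiltonian is

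$$H(u)=H_1(u)+H_2(u)+H_{\rm loc}(u),\tag{1}$$

where $H_1$ acts on $c_1c_2$, $H_2$ acts on $c_2t$, and $H_{\rm loc}$ is a sum of single-site terms. Each site may have any finite dimension and may include ancillas. The bond terms are bounded and piecewise continuous. Single-site operations are unrestricted and may be instantaneous, as is customary for gate speed limits [5,9,10].

Write $g_i(u)=\|H_i(u)\|$ for the operator norms. With $g_i\le g$, a CNOT on one bond takes the time $\tau=\pi/4g$. We also use the interaction cost (cf. [11]),

$$\mathcal C=\frac4\pi\int_0^T(g_1+g_2)\,du,\tag{2}$$

normalized so that one CNOT costs 1.

Driving both end transmons at the frequency $\omega_{01}$ of $c_2$ gives the effective interaction

$$H_{\rm CR}(\eta)=g\,[\,Z_1\,\sigma(\eta)+\sigma(-\eta)\,Z_3\,],\qquad \sigma(\eta)=\cos\eta\,\sigma_x+\sin\eta\,\sigma_y .\tag{3}$$

Here $Z_1$ and $Z_3$ act on $c_1$ and $t$. The Pauli operators $\sigma_{x,y}$ act on the $(01)$ subspace of $c_2$ and annihilate $|2\rangle$. Each term is the CR interaction used to model the experiment of Ref. [1], with $c_2$ now the CR target on both bonds. The relative phase $2\eta$ is set by the two drives [7]. As usual, unconditional rotations of $c_2$ are assumed to be removed by a compensation tone, and Stark shifts of the ends by virtual $Z$ gates.

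Up to Hadamard gates on $t$, CCNOT equals $\mathrm{CCZ}:|j,k,l\rangle\mapsto(-1)^{jkl}|j,k,l\rangle$. Our pulses conserve the end bits $j$ and $l$. Let $s$ and $d$ be the eigenvalues of $(Z_1+Z_3)/2$ and $(Z_1-Z_3)/2$:

| $(j,l)$ | $(0,0)$ | $(1,1)$ | $(0,1)$ | $(1,0)$ |
|---|---|---|---|---|
| $s$ | $1$ | $-1$ | $0$ | $0$ |
| $d$ | $0$ | $0$ | $1$ | $-1$ |

In each of these sectors,

$$H_{\rm CR}(\eta)=2g\,(s\cos\eta\,\sigma_x+d\sin\eta\,\sigma_y).\tag{4}$$

Every decomposition below begins with the single-qutrit shift $X_-$, which sends $k=0$ to $|2\rangle$ and $k=1$ to $|0\rangle$. The pulses then act on $c_2$ as

$$|2\rangle\mapsto e^{i\theta d}\,|2\rangle,\qquad |0\rangle\mapsto -i\,e^{i\theta d}(-1)^{jl}\,|1\rangle\tag{5}$$

for some fixed $\theta$. Finally, we exchange levels $|0\rangle$ and $|2\rangle$ of $c_2$. Since $d=l-j$, the net action is

$$|j,k,l\rangle\mapsto(-i)^k\,e^{i\theta(l-j)}\,(-1)^{jkl}\,|j,k,l\rangle .$$

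The virtual gates $\mathrm{diag}(1,e^{i\theta})$, $\mathrm{diag}(1,i)$ and $\mathrm{diag}(1,e^{-i\theta})$ on $c_1$, $c_2$ and $t$ turn this into CCZ, with no leakage and no reordering. It therefore suffices to realize Eq. (5).

*Single-pulse decomposition.* Put the two drives in quadrature, $\eta=\pi/4$. Then $H_{\rm CR}=\sqrt2\,g\,(s\sigma_x+d\sigma_y)$, and the operator in parentheses squares to the identity on the $(01)$ subspace. Let $\Pi=|2\rangle\langle2|$. After the time $\sqrt2\,\tau$ the propagator is $-i(s\sigma_x+d\sigma_y)+\Pi$. The table gives $s+id=i^d(-1)^{jl}$, so

$$|0\rangle\mapsto-i\,i^{d}(-1)^{jl}|1\rangle,\qquad|2\rangle\mapsto|2\rangle .\tag{6}$$

The three-body sign is already present, and only the phase $i^d$ on $|2\rangle$ is missing. That phase is linear in $Z_1$ and $Z_3$, so two-body terms can supply it during the same pulse:

$$H_\star=g\,Z_1\Big[\sigma(\tfrac\pi4)-\tfrac{1}{\sqrt2}\Pi\Big]+g\Big[\sigma(-\tfrac\pi4)+\tfrac{1}{\sqrt2}\Pi\Big]Z_3 .\tag{7}$$

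The added terms equal $-\sqrt2\,g\,d\,\Pi$. They commute with $H_{\rm CR}$ and multiply $|2\rangle$ by $e^{i\pi d/2}$ over the time $\sqrt2\,\tau$. Hence Eq. (5) holds with $\theta=\pi/2$. Each bracket in Eq. (7) has eigenvalues $1$, $-1$ and one of $\pm1/\sqrt2$, so both bonds still have norm $g$. We obtain an exact CCNOT with

$$T=\sqrt2\,\tau,\qquad\mathcal C=2\sqrt2 .\tag{8}$$

The terms $Z\Pi$ are cross-Kerr shifts of level $|2\rangle$. Microwave-activated cross-Kerr interactions have been demonstrated on fixed-frequency transmon qutrits [12], although not in this particular combination.

The third level is indispensable for pulses that conserve the end bits. Suppose $c_2$ had two levels, with propagator $U_{jl}$ in sector $(j,l)$. The trace of its Hamiltonian would be a function of $j$ plus a function of $l$. This forces $\det U_{00}\det U_{11}=\det U_{01}\det U_{10}$, whereas for CCZ the two sides have opposite signs.

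*Decomposition with CR drives only.* A second, short pulse removes the need for cross-Kerr terms. Let $|e_\pm\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$, with projectors $P_\pm$, so that $\sigma_y=P_+-P_-$. Let $V$ be the single-qutrit gate that fixes $|e_+\rangle$ and exchanges $|e_-\rangle$ with $|2\rangle$.

First apply $H_{\rm CR}(\eta)$ with $\tan\eta=2/3$ for the time $\sqrt{13}\,\tau/3$. Then apply $H_{\rm CR}(\pi/2)$ for the time $2\tau/3$, between two $V$ gates. By Eq. (4), the two propagators are

$$U_1=\exp\!\Big[-i\Big(\frac{\pi}{2}s\,\sigma_x+\frac{\pi}{3}d\,\sigma_y\Big)\Big],\qquad U_2=\exp\!\Big[-i\frac\pi3 d\,(P_+-\Pi)\Big].$$

If $d=0$, then $s=(-1)^{jl}$ and $U_2U_1=-is\sigma_x+\Pi$. If $d=\pm1$, then $s=0$ and $jl=0$. In that case the exponents commute, and $\sigma_y+P_+-\Pi=3P_+-1$ gives

$$U_2U_1=e^{i\pi d/3}(1-2P_+)=e^{i\pi d/3}(\Pi-\sigma_y).$$

Both cases agree with Eq. (5) for $\theta=\pi/3$. The duration is

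$$T=\frac{2+\sqrt{13}}{3}\,\tau\approx1.87\,\tau .\tag{9}$$

This is less than half the CR time of Ref. [1], for the same interaction on each bond.

## III. Optimality and Phase Stability of the Toffoli Gate

Table I compares the decompositions. We first prove its last row.

| Decomposition | $T/\tau$ | $\mathcal C$ |
|---|---|---|
| Eight CNOTs | 8 | 8 |
| Ternary with dynamical decoupling [1] | 6 | 4 |
| Ternary [1] | 4 | 4 |
| Qubit Ising chain, numerical [5] | 3.8 | – |
| Three two-qutrit gates [2–4] | ≥ 3 | ≥ 3 |
| This work, CR only, phase-stable | 2.83 | 4.83 |
| This work, CR only | 1.87 | 3.74 |
| This work, single pulse | $\sqrt2\approx1.41$ | $2\sqrt2\approx2.83$ |
| Lower bound | $\sqrt2$ | $2\sqrt2$ |

*Table I. Duration and interaction cost of an order-preserving CCNOT on a line. Single-site gates are not counted.*

**Speed limit.** *Every exact implementation of CCNOT by a Hamiltonian of the form (1) has $\mathcal C\ge2\sqrt2$. In particular, if $g_1,g_2\le g$, then $T\ge\sqrt2\,\tau$.*

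The time bound follows from the cost bound because $\mathcal C\le2T/\tau$. The ancillas may start in any state that is independent of the input, including an entangled one, and need not be restored. The proof uses only the fact that CCZ can carry one bit from either end of the line to the other. We bound the rate of each transfer and then show that the two transfers together require the stated cost.

*Rate of a transfer.* We use an uncertainty relation for anticommuting observables [13]. Let $P,Q,K$ be Hermitian and pairwise anticommuting, with $P^2=Q^2=1$ and $\|K\|\le c$, where $c>0$. Then, in any state,

$$\langle P\rangle^2+\langle Q\rangle^2+\langle K\rangle^2/c^2\le1 .\tag{10}$$

To see this, call the left side $N$ and set $O=\langle P\rangle P+\langle Q\rangle Q+\langle K\rangle K/c^2$. Then $\langle O\rangle=N$. Anticommutation gives $O^2\le N$, so $N^2\le\langle O^2\rangle\le N$.

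Pass to the interaction picture of all single-site operations. This preserves the supports and norms of $H_1$ and $H_2$. Let $L$ be the accumulated single-site unitary on $t$ at time $T$. Add an idle reference qubit $R$, and take the input

$$\big(|0\rangle_R|0,1,+\rangle+|1\rangle_R|1,1,+\rangle\big)/\sqrt2 .$$

Define the time-independent observables

$$P=X_R\,X_{c_1},\qquad Q=Z_R\,L^\dagger X_tL,$$

where each $X$ is extended by the identity outside the qubit subspace. They square to 1 and anticommute. Put $x=\langle P\rangle$ and $z=\langle Q\rangle$. Equation (10) with $K=0$ shows that $y=\sqrt{1-x^2-z^2}$ is real.

Initially $x=1$. After CCZ, the target is in $|+\rangle$ for $j=0$ and in $|-\rangle$ for $j=1$, so finally $z=1$. Thus $(x,z)$ moves from $(1,0)$ to $(0,1)$.

Because $H_2$ commutes with $P$, we have $\dot x=\langle K\rangle$ with $K=i[H_1,P]$ and $\|K\|\le2g_1$. The operator $K$ anticommutes with $P$, since $P^2=1$. It also anticommutes with $Q$, since $Q$ commutes with $H_1$ and anticommutes with $P$. The same reasoning applies to $\dot z=\langle i[H_2,Q]\rangle$. Equation (10) therefore yields

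$$|\dot x|\le2g_1y,\qquad|\dot z|\le2g_2y .\tag{11}$$

Now exchange the roles of the two ends, keeping the same Hamiltonian. This gives a second pair $(\tilde x,\tilde z)$, where $\tilde x$ refers to the observable on $Rc_1$ and $\tilde z$ to the one on $Rt$. It obeys Eq. (11) with $\tilde y=\sqrt{1-\tilde x^2-\tilde z^2}$, and it moves from $(0,1)$ to $(1,0)$.

We integrate these inequalities with the following fact. If $f$ is Lipschitz, $|f|\le1$, and $|\dot f|\le\gamma\sqrt{1-f^2}$ almost everywhere, then

$$|\arcsin f(T)-\arcsin f(0)|\le\int_0^T\gamma\,du .\tag{12}$$

Indeed, $(1-\epsilon)f$ obeys the same inequality and stays away from $\pm1$, so we can integrate and let $\epsilon\to0$.

Applied to $x$ alone, Eq. (12) shows that sending a bit perfectly across one bond costs at least 1. This confirms that $\tau$ is the least CNOT time, and it gives the three-gate entries in Table I.

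*Combining the two transfers.* Replace each of $x,z,\tilde x,\tilde z$ by its positive part, and recompute $y$ and $\tilde y$. This does not increase the speeds in Eq. (11), does not decrease $y$ or $\tilde y$, and leaves the endpoints unchanged. We may therefore assume that all four functions take values in $[0,1]$. Form the unit vectors

$$\mathbf r=(x,y,z),\qquad\tilde{\mathbf r}=(\tilde x,-\tilde y,\tilde z).$$

They are Lipschitz, because Eq. (11) bounds the derivative of $\sqrt{y^2+\epsilon}$ by $2(g_1+g_2)$ uniformly in $\epsilon$, and likewise for $\tilde y$. Almost everywhere,

$$\dot{\mathbf r}=(\alpha\,\mathbf e_3+\beta\,\mathbf e_1)\times\mathbf r,\qquad\dot{\tilde{\mathbf r}}=(\tilde\alpha\,\mathbf e_3+\tilde\beta\,\mathbf e_1)\times\tilde{\mathbf r},\tag{13}$$

with $|\alpha|,|\tilde\alpha|\le2g_1$ and $|\beta|,|\tilde\beta|\le2g_2$. Where $y>0$, take $\alpha=-\dot x/y$ and $\beta=\dot z/y$. Where $y=0$, we have $\dot{\mathbf r}=0$ almost everywhere and take $\alpha=\beta=0$. The vector $\tilde{\mathbf r}$ is treated in the same way.

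The two vectors must exchange places, and we track the reversal of the chord between them. The geometry is similar to that of Ulam's problem of moving a rod [14]. Define

$$\mathbf v=\tilde{\mathbf r}-\mathbf r,\qquad\mathbf w=\frac{\mathbf v}{\max(\sqrt2,|\mathbf v|)},\qquad\mathbf n=\frac{(1,0,-1)}{\sqrt2},\qquad f=\mathbf n\cdot\mathbf w .$$

The function $f$ is Lipschitz, with $f(0)=-1$ and $f(T)=1$. Since $\mathbf n\perp\mathbf e_2$ and $|\mathbf w|\le1$, we also have $|w_2|\le\sqrt{1-f^2}$. We claim that, almost everywhere,

$$|\dot f|\le\sqrt2\,(g_1+g_2)\sqrt{1-f^2}.\tag{14}$$

First consider the set of times where $|\mathbf v|\le\sqrt2$. There $f=(v_1-v_3)/2$, and the derivatives of the two sides agree almost everywhere on this set. Equation (11) gives

$$|\dot f|\le(g_1+g_2)(y+\tilde y)=\sqrt2\,(g_1+g_2)\,|w_2|,$$

which implies Eq. (14).

Next suppose $|\mathbf v|>\sqrt2$, so that $\mathbf w$ is a unit vector. Then

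$$\dot f=\frac{\mathbf G\cdot\dot{\mathbf v}}{|\mathbf v|},\qquad\mathbf G=\mathbf n-f\mathbf w,\qquad\mathbf G\perp\mathbf w,\qquad|\mathbf G|=\sqrt{1-f^2}.$$

The vector $\mathbf m=\mathbf r+\tilde{\mathbf r}$ is orthogonal to $\mathbf v$, and $|\mathbf m|^2=4-|\mathbf v|^2<|\mathbf v|^2$. By Eq. (13),

$$\dot{\mathbf v}=\tfrac{\tilde\alpha+\alpha}{2}\,\mathbf e_3\times\mathbf v+\tfrac{\tilde\alpha-\alpha}{2}\,\mathbf e_3\times\mathbf m+\tfrac{\tilde\beta+\beta}{2}\,\mathbf e_1\times\mathbf v+\tfrac{\tilde\beta-\beta}{2}\,\mathbf e_1\times\mathbf m .$$

The absolute values of the four coefficients sum to $\max(|\alpha|,|\tilde\alpha|)+\max(|\beta|,|\tilde\beta|)\le2(g_1+g_2)$.

Let $\mathbf e$ be either $\mathbf e_1$ or $\mathbf e_3$. Since $\mathbf w\parallel\mathbf v$ and $\mathbf n\times\mathbf e=-\mathbf e_2/\sqrt2$,

$$|\mathbf G\cdot(\mathbf e\times\mathbf v)|=|\mathbf v\cdot(\mathbf n\times\mathbf e)|=\frac{|v_2|}{\sqrt2}\le\frac{|\mathbf v||\mathbf G|}{\sqrt2}.$$

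Both $\mathbf m$ and $\mathbf G$ are orthogonal to $\mathbf w$, so $\mathbf m\times\mathbf G$ is parallel to $\mathbf w$. Moreover, $\mathbf e\cdot\mathbf v$ is a difference of two numbers in $[0,1]$, so $|\mathbf e\cdot\mathbf w|\le1/|\mathbf v|<1/\sqrt2$. Therefore

$$|\mathbf G\cdot(\mathbf e\times\mathbf m)|=|\mathbf e\cdot(\mathbf m\times\mathbf G)|\le\frac{|\mathbf m||\mathbf G|}{\sqrt2}\le\frac{|\mathbf v||\mathbf G|}{\sqrt2}.$$

Summing the four terms proves Eq. (14) in this case too.

Equations (12) and (14) give $\pi\le\sqrt2\int_0^T(g_1+g_2)\,du$, which is $\mathcal C\ge2\sqrt2$. ∎

*Approximate gates.* The time bound changes little if a small error is allowed. Let $g_1,g_2\le g$, and suppose that measuring $X_t$ in the first test gives the wrong value of $j$ with probability at most $\varepsilon<1/2$. This holds whenever the gate is within half diamond distance $\varepsilon$ of the ideal one.

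Return to the original $x$ and $z$, and put $h=(z-x)/(2-x-z)$. The identity $y^2=2(1-x)(1-z)-(1-x-z)^2$ and Eq. (11) give

$$|\dot h|=\frac{2\,|(1-x)\dot z-(1-z)\dot x|}{(2-x-z)^2}\le\frac{4gy}{2-x-z}\le2\sqrt2\,g\sqrt{1-h^2}.$$

Initially $h=-1$. At the end, $1-z\le2\varepsilon$ and $1-x\ge1-\sqrt{1-z^2}\ge(\sqrt{1-\varepsilon}-\sqrt\varepsilon)^2$. Using $\arcsin h=\pi/2-2\arctan\sqrt{(1-z)/(1-x)}$ in Eq. (12), we find

$$T\ge\sqrt2\,\tau\left[1-\frac2\pi\arctan\frac{\sqrt{2\varepsilon}}{\sqrt{1-\varepsilon}-\sqrt\varepsilon}\right].\tag{15}$$

For example, $\varepsilon=10^{-3}$ still requires $T\ge1.37\,\tau$.

*Charge noise.* The instability reported in Ref. [1] was attributed to slow fluctuations of the energy of $|2\rangle$, which we model by an added term $\delta(u)\Pi$. The remedy is to expose both logical states of $c_2$ to this level for equal times [1,4]. In our scheme the second exposure can itself supply the phase missing from Eq. (6), so no idle time and no cross-Kerr term are needed. After $X_-$, the sequence is:

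1. Apply $H_{\rm CR}(\pi/4)$ for the time $\sqrt2\,\tau$, giving Eq. (6).
2. Apply the single-qutrit gate $W:|1\rangle\mapsto|2\rangle,\ |2\rangle\mapsto|e_-\rangle,\ |0\rangle\mapsto|e_+\rangle$.
3. Apply $H_{\rm CR}(\pi/2)/\sqrt2=\sqrt2\,g\,d\,\sigma_y$ for the time $\sqrt2\,\tau$, and then $W^\dagger$.

Step 3 multiplies the $k=0$ branch, now in $|e_-\rangle$, by $e^{i\pi d/2}$. It leaves the $k=1$ branch in $|2\rangle$ untouched. Hence Eq. (5) holds with $\theta=\pi/2$, with $T=2\sqrt2\,\tau$ and $\mathcal C=2+2\sqrt2$.

The noise term commutes with both pulses. Level $|2\rangle$ holds exactly the $k=0$ branch in step 1 and exactly the $k=1$ branch in step 3. Up to a global phase, the only effect of the noise is therefore a $Z$ rotation of $c_2$ by

$$\Theta=\int_0^{\sqrt2\tau}\delta\,du-\int_{\sqrt2\tau}^{2\sqrt2\tau}\delta\,du .$$

The resulting average gate infidelity is $\frac89\sin^2(\Theta/2)$. It vanishes for every constant $\delta$, however large, as long as the single-qutrit gates can be treated as instantaneous.

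## IV. Conclusion

We have found the exact minimum duration, $\sqrt2\,\tau$, and the exact minimum interaction cost, $2\sqrt2$ CNOTs, of a Toffoli gate on a three-site line. One pulse with a central qutrit attains both. It improves on the value 4 of Ref. [1] and on the value 3 of the three-gate circuits, and no further levels or ancillas can improve on it. With CR drives alone, the gate takes $1.87\tau$, or $2.83\tau$ with exact cancellation of quasi-static charge noise, compared with $4\tau$ and $6\tau$ in Ref. [1].

These statements concern effective Hamiltonians with ideal single-site control, and we report no measured or simulated fidelity. On a device, single-qutrit gate times, pulse ramps, residual $ZZ$ coupling and relaxation will contribute. The lower bound does not cover direct end-to-end couplings, effective three-body terms such as those of Ref. [15], or measurement with feed-forward between sites. We have not shown that $1.87\tau$ is optimal when only Eq. (3) is available, and the optimum in that case lies between $1.41\tau$ and $1.87\tau$.
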